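# Normal bundles of general space curves are maximally stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskun, Larson and Vogt proved that the normal bundle of a general Brill–Noether space curve of genus $g\ge2$ is stable, with two exceptions. Equivalently, its Segre invariant is at least $2$. We show that, in characteristic other than $2$ and $5$, the Segre invariant equals $2\lfloor g/2\rfloor$, the largest possible value, for all but at most seven pairs $(d,g)$. Three of the seven are true exceptions. The same method proves that general Brill–Noether curves in $\mathbb P^r$ have stable normal bundle when $g\ge2$ and $\rho\ge3(r^2-1)$.

## 1. Introduction

We work over an algebraically closed field $k$. Let $r\ge3$ and $\rho=g-(r+1)(g-d+r)\ge0$. Exactly one component of the space of nondegenerate degree $d$ maps from genus $g$ curves to $\mathbb P^r$ dominates $M_g$, and its general member is an embedding (see [CLV, §1]). We call that member a *general BN curve*.

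For a line subbundle $A$ of a rank two bundle $V$ on a smooth curve, put
$$s(A)=\deg V-2\deg A.$$
The *Segre invariant* $s(V)$ is the minimum of the $s(A)$, so $V$ is stable exactly when $s(V)>0$. Nagata [N] proved that $s(V)\le g$. The normal bundle of a space curve has even degree $4d+2g-2$, so
$$s(N_C)\le 2\lfloor g/2\rfloor .$$
Let $Q_\sigma(V)$ be the scheme of line subbundles with $s(A)=\sigma$. Its expected dimension is $\sigma-g+1$. Note that $Q_\sigma(V)\cong Q_\sigma(V^\vee)$.

### Previous results

Coskun, Larson and Vogt [CLV] proved that $s(N_C)\ge2$ for a general BN space curve with $g\ge2$ and $(d,g)\ne(5,2),(6,4)$. To my knowledge, this is the best bound known throughout the Brill–Noether range $d\ge\frac34g+3$.

For $d\ge7g+7$, Ballico and Ramella [BR] showed that a general stable bundle occurs as a normal bundle. Hence $s(N_C)$ is maximal in that range. The stratification by $s(N_C)$ is also the subject of the preprint [Ge], which I have not been able to consult.

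Later work extends stability to $\mathbb P^r$, towards the conjecture of [CLV] that only finitely many triples $(d,g,r)$ with $g\ge2$ fail to be stable.

- Coskun, Jovinelly and Larson [CJL] settle $r=4$.
- Coskun and Smith [CS] prove stability when $g$ exceeds a bound cubic in $r$. They also prove it when $d$ exceeds roughly $3r+\min(g+r^2/4,\,2g)$, a condition that forces $d>g+r$.
- Liu [L] proves semistability for nonspecial curves of genus two, with four exceptions, and for nonspecial curves when $r$ is large in terms of $g$ and $d-g-r$.

### New results

**Theorem A.** *Let $\operatorname{char}k\ne2,5$. Let $C\subset\mathbb P^3$ be a general BN curve of degree $d$ and genus $g\ge2$, with $(d,g)\notin\{(8,6),(9,8),(10,9),(12,12)\}$.*

1. *We have $s(N_C)=2\lfloor g/2\rfloor$, except that $s(N_C)=-2,\,-6,\,2$ for $(d,g)=(5,2),\,(6,4),\,(7,5)$ respectively.*
2. *If $g\ge4$ and $(d,g)\ne(6,4),(7,5)$, then $Q_\sigma(N_C)$ has pure dimension $\sigma-g+1$ for every even $\sigma\ge g-1$. In particular, for odd $g$ there are only finitely many line subbundles of maximal degree.*

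**Theorem B.** *Let $\operatorname{char}k\neq2$, $r\ge4$, $g\ge2$ and $\rho\ge3(r^2-1)$. Then a general BN curve in $\mathbb P^r$ has stable normal bundle.*

Theorem A replaces the bound $2$ of [CLV] by the optimal one. Theorem B says that, in every genus $g\geq 2$, stability can fail only in the $3(r-1)$ smallest Brill–Noether degrees. It improves on [CS] for large $r$ when $g$ lies between about $2r$ and their cubic bound.

I do not determine $s(N_C)$ for the four excluded pairs. The conjecture of [CLV] remains open.

### Method and credits

We record a curve in $\mathbb P^r$ by its intersections with the coordinate hyperplanes, and degenerate the resulting pointed curve to a chain. The conormal bundle is the kernel of a logarithmic derivative, and it stays locally free in the limit. For $r=3$, some links of the chain carry $5$-torsion, which lets us reach the minimal degree.

The logarithmic viewpoint comes from toric degenerations [NS]. Elliptic components were used to control subbundles in [RT], and torsion on elliptic components is used as in [EH] and [P]. Lemma 2 is a form of [CLV, Proposition 2.3]. The gluing in §7 is modelled on Ran's fang degenerations [R].

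## 2. Conormal bundles on curves of compact type

### 2.1. The parameter space

Put $W_{\mathbb Z}=\{u\in\mathbb Z^{r+1}:\sum u_i=0\}$ and $W=W_{\mathbb Z}\otimes k$. A vector $a\in\mathbb Z^{r+1}$ defines a linear form on $W$, which depends only on $a$ modulo $(1,\dots,1)$.

Let $M$ be the stack of stable genus $g$ curves of compact type with $(r+1)d$ marked points. The points are divided into sets $Z_0,\dots,Z_r$ of size $d$, with union $Z$. For a component $X$, let $Y_X$ be its set of *special points*, meaning marked points and nodes. Define $a(y)\in\mathbb Z^{r+1}$ for $y\in Y_X$ as follows.

- If $y\in Z_i$, then $a(y)=e_i$.
- If $y$ is a node, then $a_i(y)$ is the number of points of $Z_i$ on the far side of $y$.

The classes of $Z_i-Z_0$ extend to sections of the universal Jacobian over $M$ (see [GZ]). The value of the $i$-th section on $X$ is the class of $\sum_y(a_i(y)-a_0(y))\,y$. Let $D\subset M$ be the common zero scheme of these $r$ sections.

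A curve lies in $D$ exactly when, for each component $X$ and each $u\in W_{\mathbb Z}$, there is a rational function $f_u$ on $X$ with
$$\operatorname{div}f_u=\sum_{y\in Y_X}\langle u,a(y)\rangle\,y .$$
A smooth curve in $D$ has a degree $d$ map $f$ to $\mathbb P^r$, unique up to scaling the coordinates, which pulls the coordinate hyperplanes back to the $Z_i$.

The derivative of the $r$ sections with respect to the special points of $X$ is
$$\delta_X:\bigoplus_{y\in Y_X}T_yX\longrightarrow H^1(\mathcal O_X)\otimes W^\vee,\qquad \xi_y\mapsto\partial(\xi_y)\otimes a(y),$$
where $\partial$ is the derivative of the Abel–Jacobi map. Call a point of $D$ *regular* if every $\delta_X$ is surjective. Call it *free* if every $\delta_X$ is already surjective on the summands belonging to marked points. For rational $X$ there is no condition. For elliptic $X$, surjectivity means that the relevant $a(y)$ span $W^\vee$.

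**Lemma 1.** *At a regular point, $D$ is smooth and transverse to the boundary stratum through that point. The point therefore lies on a unique component of $D$. It is a limit of points of $D$ in each stratum whose closure contains it, including the stratum of smooth curves. If the point is free, its component dominates $M_g$.*

*Proof.* Locally $D$ is cut out by $rg$ equations. Regularity says that their differentials are independent along the stratum.

Freeness is the surjectivity of $\bigoplus_{x\in Z}T_xC\to H^1(\mathcal O_C)\otimes W^\vee$. This is a map of vector bundles on $M$, so it is also surjective at nearby smooth curves. There the equations are independent along the fibres over $M_g$, so $D\to M_g$ is smooth. ∎

### 2.2. The conormal bundle and its limit

For a component $X$ of a curve in $D$, define
$$\eta_X:W\otimes\mathcal O_X\to\omega_X(Y_X),\qquad u\mapsto d\log f_u\quad(u\in W_{\mathbb Z}).$$
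The residue of $\eta_X(u)$ at $y$ is $\langle u,a(y)\rangle$. When $\eta_X$ is surjective, let $K_X$ be its kernel. The fibre of $K_X$ at $y\in Y_X$ is $a(y)^\perp\subset W$. At a node, this is the same subspace on both sides.

If $C$ is smooth, then $W\otimes\mathcal O_C$ is the pullback of the sheaf of $1$-forms with logarithmic poles along the coordinate hyperplanes. Compare the residue sequences
$$0\to f^*\Omega_{\mathbb P^r}\to W\otimes\mathcal O_C\to\mathcal O_Z\to0,\qquad 0\to\omega_C\to\omega_C(Z)\to\mathcal O_Z\to0 .$$
They show that $\eta_C$ is surjective exactly when $f$ is unramified, and then $K_C=N_f^\vee$.

We recall how these forms specialize. Let $\mathcal C$ be a stable pointed curve over $k[[t]]$, with smooth generic fibre and with smooth components in the special fibre. Let $h$ be a rational function whose divisor on the generic fibre is supported on the marked points. On each component $X$, some multiple $t^{-m_X}h$ reduces to a nonzero rational function $h_X$. Near a node $xy=t^\ell$ we have $h=(\text{unit})\,t^mx^\beta$. Consequently:

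- the reductions have opposite orders $\pm\beta$ on the two branches;
- the exponent $m_X$ changes by $\ell\beta$ across the node;
- $d\log h$ is a section of the relative dualizing sheaf twisted by the marked points, and it restricts to $d\log h_X$.

Apply this to $h=f_u$ for a family in $D$. The dual graph is a tree, so the orders at the nodes must be $\langle u,a(y)\rangle$. Hence $\eta$ extends over the family and restricts to $\eta_X$ on each component.

If every $\eta_X$ is surjective, then $\mathcal K=\ker\eta$ is a vector bundle on $\mathcal C$. Its generic fibre is $N_f^\vee$. Its special fibre consists of the $K_X$, glued by the identity maps of the spaces $a(y)^\perp$.

### 2.3. Limits of subbundles

**Lemma 2.** *Let $\mathcal V$ be a vector bundle on a family of nodal curves over $k[[t]]$, with smooth generic fibre and with smooth components in the special fibre. Suppose the geometric generic fibre has a subbundle of rank $m$ and degree $e$. Then there are rank $m$ subbundles $F_X\subset\mathcal V|_X$ with*
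$$e\le\sum_X\deg F_X-\sum_{y}\bigl(m-\dim(F_{X,y}\cap F_{X',y})\bigr).$$
*Here $y$ runs over the nodes, and $X,X'$ are the components through $y$.*

*Proof.* After a finite base change, properness of the Quot scheme gives a limit subsheaf $F_0$. It has rank $m$ on each component, and $\chi(F_0)=e+m(1-g)$.

Let $F_X$ be the saturation of its image on $X$. Then $F_0$ is a subsheaf of finite colength in the kernel of the surjection
$$\bigoplus_XF_X\to\bigoplus_y(F_{X,y}+F_{X',y}).$$
Compare Euler characteristics. ∎

For $m=1$, we call a choice of the $F_X$ a *system*. A node where the two fibres differ is a *mismatch*.

## 3. The chain

In §§3–6 we take $r=3$ and $\operatorname{char}k\ne2,5$.

Consider a chain of curves, read from left to right. For a component, let $z\in\mathbb N^4$ count its points in $Z_0,\dots,Z_3$. The *slope* of a node is the sum of the vectors $z$ to its left, taken modulo $(1,1,1,1)$. We use the following components.

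| Name | Genus | $z$ | Left slope | Right slope |
|---|---|---|---|---|
| $E$ | 1 | $(1,2,3,6)$ | none | $(0,1,2,5)$ |
| $T$ | 1 | $(0,1,1,0)$ | $(0,1,2,5)$ | $(0,2,3,5)$ |
| $T'$ | 1 | $(0,1,1,0)$ | $(0,2,3,5)$ | $(0,3,4,5)$ |
| $P$ | 1 | $(1,0,1,1)$ | $(0,3,4,5)$ | $(0,2,4,5)$ |
| $P'$ | 1 | $(1,1,0,1)$ | $(0,2,4,5)$ | $(0,2,3,5)$ |
| $R$ | 0 | $(1,0,0,1)$ | $(0,2,3,5)$ | $(0,1,2,5)$ |
| $R'$ | 0 | $(0,1,1,0)$ | $(0,1,2,5)$ | $(0,2,3,5)$ |
| $E'$ | 1 | $(6,3,2,1)$ | $(0,3,4,5)$ | none |

Our chain is
$$E\;T\;(T'PP')^{n_1}\,(RT)^{n_2}\,(RR')^{n_3}\;T'\;E'. \tag{1}$$
It has $(d,g)=(7,4)+n_1(2,3)+n_2(1,1)+n_3(1,0)$. This gives every pair with
$$g\ge4,\qquad 3d\ge2g+13. \tag{2}$$
Indeed, if $d\le g+3$ we take $(n_1,n_2,n_3)=(g+3-d,\ 3d-2g-13,\ 0)$. Otherwise we take $(0,\ g-4,\ d-g-3)$.

Membership in $D$ is a separate condition on each elliptic component. Suppose such a component has left node $p$, left slope $a$ and right node $q$. Take $q$ as the origin of the group law. The condition is that
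$$\xi=a_ip+\sum_{x\in Z_i\cap X}x\quad\text{is independent of }i. \tag{3}$$
This gives the following descriptions.

- On $T$ and $T'$, the point $p$ has order $5$. The special points are $\{0,p,3p,4p\}$ and $\{0,p,2p,3p\}$ respectively. The parameter space is the irreducible modular curve $Y_1(5)$.
- On $P$ and $P'$, the pair $(X,p)$ is unconstrained. The special points are the $np$ with $n\in\{-2,-1,0,1,3\}$ and $n\in\{-1,0,1,2,4\}$ respectively. Both sets are translates of $\{0,1,2,3,5\}$.
- On $E$, which has a single node $q$, the condition is $Z_i\cap X\sim x_0+(z_i-1)q$, where $x_0$ is the point of $Z_0$. The parameter space is irreducible. The component $E'$ is $E$ with the indices reversed.

On each of the eight components the $a(y)$ span $W^\vee$, because $5\ne0$ in $k$. So every chain (1) in $D$ is regular.

On $R$ and $R'$, the map $W\to H^0(\omega_X(Y_X))=H^0(\mathcal O_{\mathbb P^1}(2))$ is an isomorphism. Hence $\eta_X$ is surjective and $K_X\cong\mathcal O(-1)^2$. We now treat the elliptic components.

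### 3.1. The ends

**Lemma 3.** *On a general component of type $E$ or $E'$, the map $\eta_X$ is surjective and $K_X$ is stable of degree $-13$.*

*Proof.* We treat $E$, and write $Z_i$ for $Z_i\cap X$. Let $s_i\in H^0(x_0+(z_i-1)q)$ cut out $Z_i$, with $s_0=1$. Then $\eta_X(u)=\sum u_i\,ds_i/s_i$.

The sections $s_0,s_1,s_2$ embed $X$ as a plane cubic. So the part of $W\otimes\mathcal O_X$ where $u_3=0$ surjects onto $\omega_X(Z_0+Z_1+Z_2+q)$. It follows that $\eta_X$ is surjective, and that $K_X\cap\{u_3=0\}$ is a line bundle of degree $-7$. Taking residues shows that the coordinate $u_i$ maps $K_X$ into $\mathcal O(-Z_i)$.

Suppose $A\subset K_X$ is a line subbundle of degree at least $-6$. Then $u_3:A\to\mathcal O(-Z_3)$ is nonzero, hence an isomorphism. On $A$ we therefore have $u_i/u_3=h_is_i/s_3$, with
$$h_0\in H^0(5q),\qquad h_1\in H^0(4q),\qquad h_2\in H^0(3q),\qquad h_3=1.$$
The equations of $K_X$ are $\sum h_is_i=0$ and $\sum h_i\,ds_i=0$. Differentiating the first, we obtain
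$$s_3=-(h_0+h_1s_1+h_2s_2),\qquad \Phi(h):=dh_0+s_1\,dh_1+s_2\,dh_2=0 .$$

The map $\Phi$ goes from a space of dimension $12$ to $H^0(\omega_X(x_0+6q))$, which has dimension $7$. If $\Phi$ is surjective, its kernel has dimension $5$. A general $s_3$ in the six-dimensional space $H^0(x_0+5q)$ is then not of the above form, and $K_X$ is stable.

Surjectivity is an open condition on $(X,q,x_0,s_1,s_2)$, so one example suffices. Take
$$y^2=x^3+x,\qquad q=\infty,\qquad x_0=(0,0),\qquad s_1=y/x,\qquad s_2=x.$$
After dividing by $dx/2y$, we find the following values of $\Phi$.

- $h_0=x,\ y,\ x^2,\ xy$ give $2y,\ \ 3x^2+1,\ \ 4xy,\ \ 5x^3+3x$.
- $h_1=x,\ y$ give $2x^2+2,\ \ 3xy+y/x$.
- $h_2=y$ gives $3x^3+x$.

Since $2\ne0$, these span $H^0(x_0+6q)=\langle1,\,x,\,y,\,x^2,\,xy,\,x^3,\,y/x\rangle$. ∎

### 3.2. Tate curves

The assertions of Lemmas 4 and 5 below are open conditions on irreducible parameter spaces. We may therefore check them on a Tate curve $\mathbb G_m/t^{m\mathbb Z}$ over $k((t))$.

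Suppose the special points are $t^{j_1},\dots,t^{j_\nu}$, with $0=j_1<\dots<j_\nu<j_{\nu+1}=m$. The stable reduction is a cycle of rational curves $X_1,\dots,X_\nu$, with the $i$-th point on $X_i$. The node $X_i\cap X_{i+1}$ has thickness $\ell_i=j_{i+1}-j_i$.

Let $\beta_i\in W^\vee$ be the residue of $\eta$ at this node, computed on $X_{i+1}$. By §2.2, the residue at the $i$-th point is $\beta_i-\beta_{i-1}$, and
$$\sum\ell_i\beta_i=0. \tag{4}$$
Assume that

$(\ast)$ any three cyclically consecutive $\beta_i$ form a basis of $W^\vee$.

Then $\eta$ is surjective on the cycle. Its kernel restricts on $X_i$ to $(L_i\otimes\mathcal O)\oplus\mathcal O(-1)$, where $L_i\subset W$ is the line $\beta_{i-1}=\beta_i=0$. Moreover $L_i\ne L_{i+1}$.

Define the *cost* of a system $(A_i)$ to be $-\sum\deg A_i$ plus the number of mismatches. The only line subbundle of nonnegative degree on $X_i$ is $L_i\otimes\mathcal O$. So each node is either a mismatch or lies on a component with $\deg A_i\le-1$. Hence:

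$(\ast\ast)$ The cost is at least $\nu/2$. If equality holds, there are no mismatches and the degrees alternate between $0$ and $-1$.

By Lemma 2, a line subbundle of degree $e$ on the Tate curve yields a system of cost at most $-e$.

**Lemma 4.** *On a general component of type $P$ or $P'$, the map $\eta_X$ is surjective and $K_X$ is stable of degree $-5$.*

*Proof.* Translate so that the special points are the $np$ with $n\in\{0,1,2,3,5\}$. The residues $c_n$ of $\eta_X(u)$ satisfy $\sum nc_n=0$, because $\operatorname{div}f_u$ is principal for general $p$.

Take $m=8$ and $p=t^3$. The points occur in the order $n=0,3,1,2,5$, with $\ell=(1,2,3,1,1)$. Relation (4) and the relation $\sum nc_n=0$ become
$$\beta_1+2\beta_2+3\beta_3+\beta_4+\beta_5=0,\qquad 3\beta_1-2\beta_2+\beta_3+3\beta_4-5\beta_5=0 .$$
The five minors formed from cyclically adjacent columns all equal $\pm8$. The $\beta_i$ span $W^\vee$, so $(\ast)$ holds. By $(\ast\ast)$, every line subbundle has degree at most $-3$. ∎

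**Lemma 5.** *On a general component of type $T$ or $T'$, the map $\eta_X$ is surjective and $K_X$ is semistable of degree $-4$. Fix one of the four special points $y$ and a line $\lambda\subset a(y)^\perp$. Then, on a general such component, no line subbundle of degree $-2$ has fibre $\lambda$ at $y$.*

*Proof.* Take $y$ as the origin. For a suitable fixed multiple $\tau$ of $p$, the other special points are $\tau,2\tau,3\tau$. Take $m=5$ and $\tau=t$ or $t^2$. Every $\ell_i$ is $1$ or $2$, so (4) implies $(\ast)$. Then $(\ast\ast)$ gives semistability.

Consider a system of cost $2$. Either $A_1=L_1\otimes\mathcal O$, or $A_1\cong\mathcal O(-1)$ has fibres $L_2$ and $L_4$ at its two nodes. In the second case, all its fibres lie in the plane $L_2+L_4$. The fibre at $y$ satisfies $\beta_1=\beta_4$. In the coordinates $\beta$, it is therefore spanned by
$$(0,\ \ell_3,\ -\ell_2,\ 0)\qquad\text{or}\qquad(1,\ -\ell_1/\ell_2,\ -\ell_4/\ell_3,\ 1).$$
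We express these two lines by their residues at $(\tau,2\tau,3\tau)$, which are fixed coordinates on $W$.

| $\tau$ | Order of the points | $\ell$ | Possible fibres at $y$ |
|---|---|---|---|
| $t$ | $0,\tau,2\tau,3\tau$ | $(1,1,1,2)$ | $(1,-2,1)$ and $(-2,-1,3)$ |
| $t^2$ | $0,3\tau,\tau,2\tau$ | $(1,1,2,1)$ | $(-3,1,2)$ and $(1,3,-4)$ |

No line occurs in both rows: for one vector from each row, the minor of the first two coordinates is $\pm5$. Choose a row in which $\lambda$ does not occur.

Let $\mathcal K'\subset\mathcal K$ be the sheaf of sections whose value along $y$ lies in $\lambda$. A line subbundle of $\mathcal K'|_{X_1}$ is either a subbundle of $\mathcal K|_{X_1}$ with fibre $\lambda$, or has the form $A_1(-y)$ for a subbundle $A_1$ of $\mathcal K|_{X_1}$. In both cases, a system for $\mathcal K'$ has cost at least $3$. By Lemma 2, the generic fibre of $\mathcal K'$ has no line subbundle of degree $\ge-2$. ∎

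## 4. Subbundles of the smoothing

**Proposition 6.** *Assume (2). There is a chain of type (1) in $D$ such that, for any smoothing in $D$ over $k[[t]]$, the geometric generic fibre $f$ is unramified and satisfies*
$$\dim Q_\sigma(N_f)\le\sigma-g+1\quad\text{for all }\sigma. \tag{5}$$
*A negative bound means that $Q_\sigma$ is empty.*

*Proof.* Define the *defect* of a line subbundle $A\subset K_X$ to be $s(A)-g(X)$. The components are of two kinds.

*Even components: $E,E',P,P',R,R'$.* All defects are nonnegative. Only finitely many subbundles of defect $0$ have a given fibre $\lambda$ at a given point.

This is clear for $\mathcal O(-1)^2$. Now let $K_X$ be stable of odd degree on an elliptic curve. Its elementary modification along $\lambda$ is semistable, and a subbundle $A$ of defect $0$ with fibre $\lambda$ is one of its two Jordan–Hölder factors. Also $h^0(A^\vee\otimes K_X)=1$. So there are at most two such subbundles.

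*Odd components: $T,T'$.* All defects are odd and at least $-1$. Let $\Sigma$ be a finite set of lines in the fibre at the left node. By Lemma 5, we can choose the component so that its subbundles of defect $-1$ avoid $\Sigma$ at the left node and avoid some line at the right node. These subbundles form a projective scheme. So their fibres at the right node form a closed proper subset of $\mathbb P^1$, which is finite.

*Choosing the chain.* For a system on an initial segment of the chain, put
$$\Delta=(\text{sum of the defects})+2\,(\text{number of mismatches}).$$
We choose the components from left to right so that the following holds at every stage.

> Every system has $\Delta\ge-1$. The systems with $\Delta=-1$ have only a finite set $\Sigma$ of fibres at the right-hand node.

This holds for the segment $E$, with $\Sigma$ empty.

Adding an even component does not decrease $\Delta$. The value $-1$ arises only from an old system with $\Delta=-1$, continued without mismatch by a subbundle of defect $0$. This leaves finitely many fibres at the new node.

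When adding an odd component, choose it to avoid $\Sigma$ as above. If the new subbundle has defect at least $1$, then $\Delta\ge0$. If it has defect $-1$, then either the old system has $\Delta\ge0$ or there is a new mismatch. So $\Delta\ge-1$, and the new set of fibres is finite.

Now smooth the whole chain in $D$, using Lemma 1. By §2.2, the generic map $f$ is unramified. By Lemma 2, every line subbundle $A\subset N_f^\vee$ satisfies $s(A)\ge g+\Delta$ for some system. Therefore $s(N_f)\ge g-1$.

*The dimension bound.* Fix $n\ge1$. Blow up the total space at a nonspecial point of $E'$. This appends a rational curve $B$ to the chain, and the pullback of $\mathcal K$ restricts to a trivial bundle $U\otimes\mathcal O_B$. Let $\Sigma$ be the finite set of lines at the new node given by the induction.

Choose distinct lines $\lambda_1,\lambda_2\subset U$ with $\lambda_1\notin\Sigma$. Choose $n$ sections of the family through distinct points of $B$ other than the node. Modify $\mathcal K$ along these sections, in directions reducing to $\lambda_1$ for $\lceil n/2\rceil$ of them and to $\lambda_2$ for the rest. The modified bundle $\mathcal K'$ has
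$$\mathcal K'|_B=\lambda_1\otimes\mathcal O(-\lfloor n/2\rfloor)\ \oplus\ \lambda_2\otimes\mathcal O(-\lceil n/2\rceil).$$
The only subbundle here that can have negative defect is the first summand, for $n$ odd. It has defect $-1$ and avoids $\Sigma$. So again $\Delta\ge-1$, and the generic fibre of $\mathcal K'$ has $s\ge g-1$.

By semicontinuity, the modification of $N_f^\vee$ at $n$ general points of the ruled surface $\mathbb P N_f^\vee$ has $s\ge g-1$. Suppose $\dim Q_\sigma\ge n$. Then some member of $Q_\sigma$ passes through these $n$ points, since each general point imposes one condition on a positive-dimensional family of sections. That member is a subbundle of the modification with invariant $\sigma-n$. Hence $\sigma-n\ge g-1$. ∎

## 5. The chain lies in the Brill–Noether component

The components $T$ and $T'$ have special moduli, so the chain (1) is not free. We connect it to a free chain inside the smooth locus of $D$.

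**Proposition 7.** *Assume (2) and $\rho\ge0$. Then the chains (1) lie on a component of $D$ that dominates $M_g$.*

*Proof.* The *type* of a chain is its sequence of genera and vectors $z$. We ignore the labelling within each $Z_i$, since relabelling does not affect dominance. Call a type *admissible* if each of its elliptic components satisfies one of the following conditions.

(a) It is $E$, $E'$, $T$ or $T'$, with the slopes given in the table of §3.

(b) It has two nodes, its slopes $a$ and $a+z$ are strictly increasing sequences, and $z$ has at most one zero entry.

The type (1) is admissible.

*Step 1: the points of $D$ of a given admissible type are regular and form a nonempty irreducible family.* Case (a) was treated in §3. In case (b), three of the $e_i$ occur among the $a(y)$, and they span $W^\vee$.

The solutions of (3) are parametrized by $(X,p)$, by $\xi$, and by all but one point of each nonempty $Z_i\cap X$. The only constraint is that $\xi=a_jp$ if $z_j=0$. So the solutions form an irreducible family.

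We must check that the special points are distinct for general parameters. This is clear for the points of $Z_i$ when $z_i\ge2$. When $z_i=1$, the point is $\xi-a_ip$, and these points differ for different $i$. They differ from $0$ and $p$ if $\xi$ is general. They also do so if $\xi=a_jp$, because the two slope conditions give $a_j\ne a_i$ and $a_j\ne a_i+1$.

Thus an admissible type determines a component of $D$. By Lemma 1, if one admissible type is obtained from another by smoothing nodes, the two determine the same component.

*Step 2: preparation.* Make the following replacements, which preserve admissibility and the component of $D$.

- Replace $E$ by a rational component with $z=(0,1,2,3)$, followed by an elliptic one with $z=(1,1,1,3)$.
- Replace $E'$ by an elliptic component with $z=(3,1,1,1)$, followed by a rational one with $z=(3,2,1,0)$.
- Merge each block $RT$ into one elliptic component with $z=(1,1,1,1)$.

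Every elliptic component now has $z_1,z_2\le1$. Those of type $T$ or $T'$ have two marked points. The others are of type (b) and have at least three.

*Step 3: moving a point.* Suppose an elliptic component has at least four marked points and its right neighbour is elliptic. We transfer one point to that neighbour as follows.

- If $z_0\ge2$ or $z=(1,1,1,1)$, transfer a point of $Z_0$.
- Otherwise $z_3\ge2$, and we transfer a point of $Z_3$.

The new slope $a+z-e_i$ is strictly increasing. For $i=0$ this is clear. For $i=3$ it follows from $a_3+z_3-1\ge a_3+1>a_2+z_2$. Both components are of type (b) afterwards, and $z_1,z_2$ are unchanged.

Consider the intermediate type in which the transferred point sits alone on a rational component between the two. It is admissible, and it smooths to both the old and the new type. So the transfer preserves the component of $D$. Reversing the chain and the order of the indices gives the corresponding transfer to the left.

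*Step 4: removing the torsion.* If $n_3>0$, then $n_1=0$ and only two components of type $T$ or $T'$ remain. Each is adjacent to an elliptic component with six marked points, so one transfer converts it to type (b).

If $n_3=0$, the $g$ elliptic components are consecutive. Together they carry $4d-12=3g+\rho\ge3g$ marked points. So as long as some $T$ or $T'$ remains, some elliptic component has at least four points. Transfer a point from it towards the nearest $T$ or $T'$. Each intermediate recipient then has at least four points and can pass one on. The final recipient becomes type (b).

Eventually every elliptic component is of type (b). Such a chain is free, and Lemma 1 applies. ∎

## 6. Proof of Theorem A

*The main range.* Assume (2) and $\rho\ge0$. The map $f$ of Proposition 6 is nondegenerate, since otherwise $N_f$ would have the destabilizing quotient $f^*\mathcal O(1)$. By Proposition 7, it lies in the Brill–Noether component.

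We check that (5) is an open condition. It is automatic for $\sigma>2g-2$, because then $H^1(A^\vee\otimes N_f/A)=0$. Let $\overline Q_\sigma$ be the projective Quot scheme of all rank one subsheaves with invariant $\sigma$. Those of colength $j$ in their saturation form a locus of dimension $\dim Q_{\sigma-2j}+j$. So (5) is equivalent to the same bounds for the $\overline Q_\sigma$. Emptiness of $\overline Q_\sigma$ implies emptiness of $\overline Q_{\sigma-2}$. Thus (5) amounts to finitely many open conditions.

Hence the general BN curve satisfies (5). With Nagata's bound, this gives $s(N_C)=2\lfloor g/2\rfloor$. For even $\sigma\ge g-1$, the scheme $\overline Q_\sigma$ is nonempty. By deformation theory, each of its components has dimension at least $\sigma-g+1$. The non-saturated locus has smaller dimension, so part 2 follows.

*The remaining pairs.* The pairs with $g\ge4$ and $\rho\ge0$ that violate (2) are
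$$(6,4),\ (7,5),\ (8,6),\ (9,8),\ (10,9),\ (12,12).$$
For $g=2,3$ with $(d,g)\ne(5,2)$, the theorem of [CLV] and Nagata's bound give $s=2$. For $(5,2)$ and $(6,4)$, the normal bundle in the quadric containing $C$ is destabilizing and has degree $12$ and $18$ respectively [CLV, §3]. This gives $s=-2$ and $s=-6$.

For $(7,5)$ we have $s\ge2$ by [CLV]. By Riemann–Roch, $C$ lies on a three-dimensional space $H$ of cubics. No cubic is singular along $C$, so $H$ injects into $H^0(N_C^\vee(3))$. The bundle $N_C^\vee(3)$ has degree $6$. To prove $s\le2$, it suffices to find a nonzero section vanishing on a divisor of degree $2$.

Suppose $H$ contains no such section. If a pencil in $H$ vanished at a point $x$, it would give two sections of the degree $4$ bundle $N_C^\vee(3)(-x)$. These are dependent at some point, which is a contradiction. So the sections in $H$ vanishing at $x$ form a line, for every $x$. The resulting map $C\to\mathbb PH=\mathbb P^2$ contracts no subscheme of length $2$, so it is an embedding. This is impossible in genus $5$. ∎

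## 7. Proof of Theorem B

Put $n=r-1$. We use two known results, valid for $r\ge4$ and $\operatorname{char}k\ne2$.

- **Integral slope.** If $n$ divides $2d+2g-2$ and $(d,g,r)\ne(7,2,5)$, then a general BN curve has semistable normal bundle. This follows from the interpolation theorem of Larson and Vogt [LV]; see [CS, §2].
- **Genus one.** A general elliptic curve of degree at least $r+1$ in $\mathbb P^r$ has semistable normal bundle. If its slope is an integer, it is a direct sum of distinct line bundles [CS, §3].

*The three curves.* Let $d_{\min}(g)=r+\lceil rg/(r+1)\rceil$. The hypothesis on $\rho$ says that $d\ge d_{\min}(g)+3n$.

Among the $n$ consecutive integers starting at $d_{\min}(g-2)$, choose $d_1$ with $n\mid 2(d_1+g-3)$. For $r=5$ there are two choices, so we can avoid $(d_1,g-2,r)=(7,2,5)$. Since $d_{\min}(g)>d_{\min}(g-2)$, we have $d-d_1\ge2r$. Put $d_2=r+1$ and $d_3=d-d_1-r+1$. Then $d_3\ge r+1$ and $d=d_1+d_2+d_3-2$.

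Let $X_1,X_2,X_3\subset\mathbb P^r$ be general BN curves of degrees $d_1,d_2,d_3$ and genera $g-2,1,1$. All three have semistable normal bundle.

*The gluing.* Choose coordinates $s_0,\dots,s_r$ separately for each curve. For $X_1$ they are general. For $j=2,3$ they are general subject to $s_1,\dots,s_r$ vanishing at a general point $p_j\in X_j$. For $j=1,2$, choose a zero $q_j$ of $s_0$ on $X_j$ and glue it to $p_{j+1}$.

Let $Z_i$ consist of all the remaining zeros of $s_i$. Then $|Z_i|=d$. Modulo $(1,\dots,1)$ we have $a(q_j)=e_0$ and $a(p_j)=e_1+\dots+e_r$. So the chain lies in $D$, with $f_u=\prod s_i^{u_i}$.

*The chain is free.* On $X_2$ and $X_3$, every $e_i$ occurs at a marked point. On $X_1$, the map $\delta_{X_1}$ is the coboundary of
$$0\to W^\vee\otimes\mathcal O\to T_{\mathbb P^r}|_{X_1}\to\bigoplus_{y\in Y_{X_1}}T_yX_1\to0 .$$
It is surjective because $H^1(T_{\mathbb P^r}|_{X_1})=0$, by the Gieseker–Petri theorem. The summand at $q_1$ is redundant, because $T_{\mathbb P^r}$ is globally generated.

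*The limit bundle.* The computation of §2.2 gives $K_{X_1}=N_{X_1}^\vee$, and it applies to $X_j$ away from $p_j$. Near $p_j$, each $x_i=s_i/s_0$ has a simple zero. There $\eta_{X_j}$ is the map $\Omega_{\mathbb P^r}|_{X_j}(p_j)\to\omega_{X_j}(p_j)$. Hence $K_{X_j}=N_{X_j}^\vee(p_j)$ for $j=2,3$. All three bundles $K_{X_j}$ are therefore semistable.

The fibre of $K_{X_3}$ at $p_3$ is identified with $e_0^\perp\subset W$ by $u\mapsto\sum_{i\ge1} u_i\,dx_i/x_i$. Since $s_1,\dots,s_r$ are general, this is a general isomorphism. Thus $K_{X_2}$ and $K_{X_3}$ are glued by a general isomorphism.

*Stability.* Fix $0<m<n$ and $j\in\{2,3\}$. Consider the rank $m$ subbundles $F\subset K_{X_j}$ of the same slope as $K_{X_j}$. The tangent space to their family is $\operatorname{Hom}(F,K_{X_j}/F)$.

If the slope is an integer, this space is zero, since $K_{X_j}$ is a sum of distinct line bundles. Otherwise every Jordan–Hölder factor has rank at least $2$, so the space has dimension at most $m(n-m)/4$.

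The fibres of these subbundles at $X_2\cap X_3$ thus form two subvarieties of $\operatorname{Gr}(m,n)$ whose dimensions sum to less than $m(n-m)$. For a general gluing they are disjoint.

Smooth the chain in $D$. By Lemma 2, a proper subbundle of $N_f^\vee$ of slope at least $\mu(N_f^\vee)$ would give subbundles of the three $K_{X_j}$, each of the same slope as $K_{X_j}$, that match at both nodes. This is impossible. So $N_f$ is stable, and in particular $f$ is nondegenerate. By Lemma 1, $f$ lies in the Brill–Noether component. Stability is open, so the theorem follows. ∎
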